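# H-cell reduction without involution or finiteness, and the tensor category of a cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay, Mazorchuk, Miemietz and Zhang reduced the classification of simple transitive 2-representations of a fiat 2-category to a diagonal H-cell. We strengthen their theorem in two ways. First, the reduction is a biequivalence on all birepresentations generated by the cell, simple or not. It needs no involution and no finiteness, only one-sided adjoints along one left ideal. Second, a finite H-cell indexes the simple objects of a finite tensor category, whose indecomposable exact module categories correspond exactly to the simple birepresentations with the given apex. This holds in every characteristic and needs no separability hypothesis.

## 1. Introduction

### Terminology

Let $k$ be a commutative ring. Let $\mathscr C$ be an essentially small $k$-linear bicategory whose morphism categories are additive and idempotent complete.

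A *module* (birepresentation) is a $k$-linear pseudofunctor from $\mathscr C$ to additive, idempotent complete, $k$-linear categories. Module functors (strong transformations) and modifications form categories $\operatorname{Hom}(M,M')$. A module is *simple* if it is nonzero and has no nonzero proper $\mathscr C$-stable ideal.

Over a field, a category or module is *Hom-finite* if its morphism spaces are finite dimensional. It is *finitary* if, in addition, it has finitely many indecomposable objects up to isomorphism. Thus "simple transitive" means simple and finitary.

We write $\langle\mathcal X\rangle$ for the closure of a class $\mathcal X$ under finite direct sums and retracts. Juxtaposition denotes horizontal composition or the action, and $\circ$ denotes vertical composition. By coherence we treat bicategories and actions as strict. A left adjoint of $F$ is written $F^\vee$, with unit $\eta_F:1\to FF^\vee$ and counit $\varepsilon_F:F^\vee F\to1$.

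Suppose the morphism categories are Krull–Schmidt. For indecomposable 1-morphisms put $F\le_LG$ if $G\in\langle\mathscr CF\rangle$, and define the right and two-sided preorders similarly. Their equivalence classes are the *cells*. A two-sided cell is *regular* if its left cells are pairwise incomparable, and so are its right cells.

For a two-sided cell $\mathcal J$, let $\mathscr C^{\mathcal J}$ be the quotient of $\mathscr C$ by the identities of all indecomposables $X\not\le\mathcal J$. A module has *apex* $\mathcal J$ if it factors through $\mathscr C^{\mathcal J}$ and is not annihilated by $\mathcal J$.

### Previously known results

1. Let $\mathscr C$ be fiat, that is, finitary with adjoints and an involutive duality. Then [MMMZ, Theorem 15] gives a bijection between the simple transitive modules with apex $\mathcal J$ and those of the subquotient attached to a diagonal H-cell $\mathcal H\subseteq\mathcal J$, with apex $\mathcal H$.
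2. This bijection was upgraded to a biequivalence in [MMMTZ1, Theorem 4.32], for fiab bicategories, the non-strict analogue of fiat 2-categories.
3. Mackaay, Miemietz and Vaz [MMV] extended the reduction process to almost fiab bicategories. These may have countably many indecomposables, but they are still Hom-finite and have an involutive duality. The process uses algebras in completions and involves technical conditions that are no longer automatic.
4. If the Duflo involution is a simple separable Frobenius algebra, there is a further reduction to a fusion category, or to an infinite semisimple analogue; see [MMMTZ2, MMV]. For Soergel bimodules of finite type in characteristic zero, it yields Lusztig's asymptotic category. In general there is a double centralizer theorem [MMMTZ1, Theorem 5.3]. The survey [Mi] describes the resulting passage to modules over an endomorphism category as available "in good circumstances".

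### New results

Let the morphism categories of $\mathscr C$ be Krull–Schmidt, and work in $\mathscr C^{\mathcal J}$. Let $\mathcal L\subseteq\mathcal J$ be a left cell with source $\mathtt i$. Call $\mathcal L$ **admissible** if every 1-morphism of $L=\langle\mathscr C^{\mathcal J}\mathcal L\rangle$ has a left adjoint. In that case put
$$R=\langle L^\vee\mathscr C^{\mathcal J}\rangle,\qquad H=L\cap R,\qquad \mathscr A=\langle 1_{\mathtt i},H\rangle .$$
Then $\mathscr A$ is a full monoidal subcategory of $\mathscr C^{\mathcal J}(\mathtt i,\mathtt i)$.

If $\mathcal J$ is regular, the indecomposables of $H$ form an H-cell $\mathcal H=\mathcal L\cap\mathcal R$, which in the fiat case is the diagonal one. Regularity is automatic when $\mathcal J$ is finite. Both facts are proved in Section 3.

**Theorem A.** *Let $\mathcal L$ be admissible. Then $M\mapsto\langle RM\rangle$ is a biequivalence*
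$$\{\mathscr C^{\mathcal J}\text{-modules with }M=\langle\mathcal JM\rangle\}\ \simeq\ \{\mathscr A\text{-modules with }N=\langle HN\rangle\}.$$
*It induces isomorphisms of lattices of ideals. It restricts to a biequivalence between simple $\mathscr C$-modules with apex $\mathcal J$ and simple $\mathscr A$-modules not annihilated by $H$.*

*Over a field, it preserves and reflects Hom-finiteness. If $L$ has finitely many indecomposables, it also preserves and reflects being finitary.*

This contains results 1 and 2 (see Remark 4.6). It removes the involution, finiteness, countability and simplicity hypotheses. For instance, it applies to every cell of every rigid Krull–Schmidt monoidal category, including the Hecke categories of arbitrary Coxeter systems over arbitrary fields.

Let $\mathbf C_{\mathcal L}$ be the cell module, the quotient of $L$ by its unique maximal ideal.

**Theorem B.** *Let $k$ be an algebraically closed field. Suppose that $\mathcal J$ is regular, $\mathcal L$ is admissible and $H$ is finitary.*

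1. *The category $\mathcal T=\operatorname{Hom}(\mathbf C_{\mathcal L},\mathbf C_{\mathcal L})$ is a finite tensor category. Its simple objects are indexed by $\mathcal H$.*
2. *The assignment $M\mapsto\operatorname{Hom}(\mathbf C_{\mathcal L},M)$ is a biequivalence from Hom-finite simple $\mathscr C$-modules with apex $\mathcal J$ to indecomposable exact right $\mathcal T$-module categories.*
3. *The simple objects of $\operatorname{Hom}(\mathbf C_{\mathcal L},M)$ are indexed by the indecomposable objects of $\langle RM\rangle$.*

The hypotheses hold for every cell of every fiat 2-category. More generally, they hold for every cell of a *quasi-fiab* bicategory, meaning a finitary one with left and right adjoints. So the reduction to a tensor category in result 4 always exists in the finitary setting, provided nonsemisimple tensor categories are allowed. The category $\mathcal T$ plays the role of the maximal subgroup in the Clifford–Munn–Ponizovskiĭ theorem for semigroups.

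**Corollary C.** *Let $\mathscr C$ be quasi-fiab over an algebraically closed field. Every two-sided cell $\mathcal J$ indexes the simple objects of a finite multitensor category $\mathcal T_{\mathcal J}$. The simple transitive modules with apex $\mathcal J$ are biequivalent to the indecomposable exact right $\mathcal T_{\mathcal J}$-module categories. The indecomposable objects of such a module are in bijection with the simple objects of the corresponding module category.*

Both theorems also have versions with right adjoints: reverse the 2-morphisms and pass to opposite modules. Theorem B does not treat infinite H-cells, and we do not address the conjecture of [MMV] on asymptotic categories of infinite Coxeter groups.

### Sources of ideas

The coend in Section 2 is the one defining the doubles, or optics, of Pastro and Street [PS]; see [St2] for its relation to module categories. Lemmas 3.2 and 3.3 are essentially due to Kildetoft and Mazorchuk [KM]. For fiat 2-categories, Lemma 4.2 is part of [KMMZ, Theorem 2]. We reprove these three results in the generality we need.

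The exactness and monadicity arguments in Section 4 are modelled on Etingof and Ostrik [EO]. A related result of Stroiński [St3] characterizes the categories of projective objects of finite tensor categories among rigid semigroup categories.

## 2. A Morita theorem

This section does not use the Krull–Schmidt property. Let $L=\langle\mathscr CL\rangle$ be any class of 1-morphisms with source $\mathtt i$, all of which have left adjoints. Put
$$R=\langle L^\vee\mathscr C\rangle,\qquad H=L\cap R,\qquad \mathscr A=\langle1_{\mathtt i},H\rangle.$$
Clearly $RL$, $\mathscr AH$ and $H\mathscr A$ lie in $H$, and $\mathscr AR\subseteq R$.

**Lemma 2.1.** *We have $H=\langle RL\rangle=\langle HH\rangle$ and $R=\langle HR\rangle$. For each $h\in H$ there are $B\in H$ and $\varepsilon:B\to1$ such that $\varepsilon h:Bh\to h$ is a split epimorphism.*

*Proof.* The triangle identities show that $F\varepsilon_F$ and $\varepsilon_FF^\vee$ are split epimorphisms. Hence any $h\in H$ is a retract of $(hh^\vee)h=h(h^\vee h)$, and $F^\vee$ is a retract of $(F^\vee F)F^\vee$. This gives the equalities.

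Now write $h$ as a retract of a finite sum $\bigoplus_jF_j^\vee X_j$ with $F_j\in L$. Take $B=\bigoplus_jF_j^\vee F_j$, and let $\varepsilon$ be the sum of the counits. ∎

Call a $\mathscr C$-module $M$ *$L$-generated* if $M=\langle LM\rangle$. Define $H$-generated $\mathscr A$-modules in the same way. By Lemma 2.1,
$$\operatorname{Res}M:=\langle RM\rangle\subseteq M(\mathtt i)$$
is an $H$-generated $\mathscr A$-module.

**Theorem 2.2.** *The 2-functor $\operatorname{Res}$ is a biequivalence from $L$-generated $\mathscr C$-modules to $H$-generated $\mathscr A$-modules. Restriction is an isomorphism from the lattice of ideals of $M$ to that of $\operatorname{Res}M$.*

*Proof.* **Step 1: induction.** Let $N$ be an $\mathscr A$-module. For each object $\mathtt j$ of $\mathscr C$ we define a $k$-linear category $O(N)(\mathtt j)$. Its objects are pairs $(F,x)$ with $F\in L\cap\mathscr C(\mathtt i,\mathtt j)$ and $x\in N$. Its morphisms are
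$$O(N)\big((F,x),(G,y)\big)=\int^{a\in\mathscr A}\mathscr C(F,Ga)\otimes_kN(ax,y).$$
Explicitly, this space is spanned by bilinear symbols $[\alpha,f]$, where $\alpha:F\to Ga$ and $f:ax\to y$. The relations are $[Gu\circ\alpha,f]=[\alpha,f\circ ux]$ for morphisms $u$ of $\mathscr A$.

For $\beta:G\to Kb$ and $g:by\to z$, define
$$[\beta,g]\circ[\alpha,f]=[\beta a\circ\alpha,\ g\circ bf].$$
This is well defined by the interchange law. It is associative, with identities $[\mathrm{id},\mathrm{id}]$.

The bicategory $\mathscr C$ acts by $X(F,x)=(XF,x)$ and $X[\alpha,f]=[X\alpha,f]$. A 2-morphism $\xi$ acts at $(F,x)$ by $[\xi F,\mathrm{id}_x]$.

Let $\operatorname{Ind}N$ be the additive and idempotent completion of $O(N)$. It is $L$-generated, because $(F,x)$ is a retract of $F(F^\vee F,x)$.

A module functor $\Phi:N\to N'$ induces the functor with $(F,x)\mapsto(F,\Phi x)$ and
$$[\alpha,f]\longmapsto[\alpha,\ a\Phi x\cong\Phi(ax)\xrightarrow{\Phi f}\Phi y].$$
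A modification $\tau$ induces $[\mathrm{id}_F,\tau_x]$. Thus $\operatorname{Ind}$ is a 2-functor.

Since $G^\vee F\in H$ and $\mathscr A$ is full, we have $\mathscr C(F,Ga)\cong\mathscr A(G^\vee F,a)$. The Yoneda lemma therefore gives an isomorphism
$$N\big((G^\vee F)x,y\big)\xrightarrow{\ \sim\ }O(N)\big((F,x),(G,y)\big),\qquad f\mapsto[\eta_GF,f].\tag{1}$$

**Step 2: $\operatorname{Ind}\operatorname{Res}M\simeq M$.** The formulas
$$(F,x)\mapsto Fx,\qquad[\alpha,f]\mapsto Gf\circ\alpha x\tag{2}$$
define a module functor $O(\operatorname{Res}M)\to M$. Under (1), it acts on morphisms by the adjunction isomorphism $M(G^\vee Fx,y)\cong M(Fx,Gy)$. Hence it is fully faithful.

Each object $Fm$ with $F\in L$ is a retract of $F(F^\vee Fm)$, and $F^\vee Fm\in\operatorname{Res}M$. So, when $M$ is $L$-generated, the extension to $\operatorname{Ind}\operatorname{Res}M$ is an equivalence.

**Step 3: $\operatorname{Res}\operatorname{Ind}N\simeq N$.** Since $H=\langle RL\rangle$, the module $\operatorname{Res}\operatorname{Ind}N$ is the completion of the full subcategory on the pairs $(h,x)$ with $h\in H$. On this subcategory, (2) makes sense and defines an $\mathscr A$-module functor to $N$. If $N$ is $H$-generated, its image generates $N$ under sums and retracts.

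By (1), full faithfulness amounts to the bijectivity of
$$\theta:N\big((t^\vee h)x,y\big)\to N(hx,ty),\qquad\theta(f)=tf\circ(\eta_th)x,$$
for all $h,t\in H$. This requires an argument, because $t^\vee$ need not lie in $\mathscr A$ and so is not known to act on $N$.

Choose $\varepsilon:B\to1$ as in Lemma 2.1, and a section $s:h\to Bh$ of $\varepsilon h$. Put
$$\omega=\varepsilon_t\circ t^\vee\varepsilon t:\ t^\vee Bt\to1.$$
The triangle identities give
$$t\omega\circ\eta_tBt=\varepsilon t,\qquad\omega t^\vee\circ t^\vee B\eta_t=t^\vee\varepsilon.\tag{3}$$
The 1-morphism $t^\vee B$ does lie in $H$. So, for $g:hx\to ty$, we may define
$$\sigma(g)=\omega y\circ(t^\vee B)g\circ(t^\vee s)x.$$
Use (3) and the naturality of the actions of $\eta_tB$, $\varepsilon$ and $\omega$, all of which are morphisms of $\mathscr A$. We obtain
$$\begin{aligned}
\theta\sigma(g)&=(t\omega)y\circ(tt^\vee B)g\circ(\eta_tBh\circ s)x\\
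&=(t\omega\circ\eta_tBt)y\circ Bg\circ sx\\
&=(\varepsilon t)y\circ Bg\circ sx=g\circ(\varepsilon h\circ s)x=g,\\[4pt]
\sigma\theta(f)&=\omega y\circ(t^\vee Bt)f\circ(t^\vee B\eta_th\circ t^\vee s)x\\
&=f\circ(\omega t^\vee h\circ t^\vee B\eta_th\circ t^\vee s)x\\
&=f\circ\big(t^\vee(\varepsilon h\circ s)\big)x=f.
\end{aligned}$$
Hence $\theta$ is bijective.

The equivalences in Steps 2 and 3 are pseudonatural. For a module functor $\Phi$, the naturality isomorphism at $(F,x)$ is the structure isomorphism $F\Phi(x)\cong\Phi(Fx)$. The required compatibilities are the axioms of module functors and modifications. Therefore $\operatorname{Res}$ and $\operatorname{Ind}$ are inverse biequivalences.

**Step 4: ideals.** Let $N=\operatorname{Res}M$ and $x,y\in N$. A morphism $Fx\to Gy$ lies in an ideal of $M$ if and only if its mate $G^\vee Fx\to y$ does. The mate is a morphism of $N$. By Step 2, restriction of ideals therefore reflects inclusions.

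Conversely, let $I$ be an ideal of $N$, and let $N'$ be the idempotent completion of $N/I$. By Step 3, the kernel of $M\simeq\operatorname{Ind}N\to\operatorname{Ind}N'$ restricts to $I$. ∎

Put $\mathscr A^+=\langle1_{\mathtt i},R\cap\mathscr C(\mathtt i,\mathtt i)\rangle$. This monoidal category contains $\mathscr A$ and all $h^\vee$ with $h\in H$. It preserves $\operatorname{Res}M$ for every $M$. Theorem 2.2 thus has the following consequence.

**Corollary 2.3.** *The actions on $H$-generated $\mathscr A$-modules extend to $\mathscr A^+$ in such a way that all module functors become $\mathscr A^+$-module functors and all ideals are $\mathscr A^+$-stable. On $H=\operatorname{Res}L$, the extended action is left multiplication.*

## 3. Cells

Now assume that the morphism categories are Krull–Schmidt. Passing to $\mathscr C^{\mathcal J}$ preserves this property, and it does not change the preorders on the indecomposables $X\le\mathcal J$. We may therefore assume $\mathscr C=\mathscr C^{\mathcal J}$, so that $\mathcal J$ is the greatest two-sided cell.

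**Proof of Theorem A.** We have $\langle L\mathscr C\rangle=\langle\mathcal J\rangle$, so $\langle LM\rangle=\langle\mathcal JM\rangle$. The biequivalence and the statement about ideals are thus Theorem 2.2.

In a simple module, every nonzero stable full subcategory closed under sums and retracts is the whole module. Indeed, the morphisms factoring through it form a nonzero ideal. Hence a simple module is $\mathcal J$-generated exactly when $\mathcal J$ does not annihilate it. The same holds for $H$.

Formula (1) shows that $\operatorname{Ind}$ preserves Hom-finiteness. The pair $(F,x)$ is additive in both variables, so $\operatorname{Ind}$ preserves finitary modules when $L$ has finitely many indecomposables. Both properties clearly pass from $M$ to $\operatorname{Res}M$. ∎

We next identify $H$. Let $\mathcal L$ be admissible. From now on, fix
$$F\in\mathcal L,\qquad B=F^\vee F,\qquad\varepsilon=\varepsilon_F:B\to1.$$

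**Lemma 3.1.** *The morphisms $G\varepsilon$ for $G\in L$, and $\varepsilon Y$ for $Y\in R$, are split epimorphisms. Moreover $F^\vee\in\mathcal J$ and $R=\langle F^\vee\mathscr C\rangle$.*

*Proof.* Every member of $L$ is a retract of some $G=XF$, so it suffices to consider such $G$. The morphism $G\varepsilon=X(F\varepsilon)$ splits.

The morphism $\gamma=\varepsilon_GB\circ G^\vee X\eta_FF:G^\vee G\to B$ satisfies $\varepsilon\circ\gamma=\varepsilon_G$. Since $\varepsilon_GG^\vee$ is a split epimorphism, so is $\varepsilon G^\vee$. It follows that $\varepsilon Y$ splits for all $Y\in R$, and that $R=\langle F^\vee\mathscr C\rangle$.

Finally, $\operatorname{End}(F^\vee)\cong\operatorname{End}(F)^{\mathrm{op}}$ is local, and $F^\vee$ is a retract of $F^\vee FF^\vee\in\langle\mathcal J\rangle$. ∎

If $\mathcal J$ is regular, it follows that
$$L=\langle\mathcal L\rangle,\qquad R=\langle\mathcal R\rangle,\qquad H=\langle\mathcal L\cap\mathcal R\rangle,$$
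where $\mathcal R$ is the right cell of $F^\vee$.

For a Krull–Schmidt category $P$, write $[P]$ for its real split Grothendieck group. Positivity always refers to the basis of indecomposables. Products of non-composable 1-morphisms are taken to be zero.

**Lemma 3.2.** *Let $P=\langle P\rangle\neq0$ be a class of 1-morphisms that is closed under composition and has finitely many indecomposables. Suppose $\langle PXP\rangle=P$ for each nonzero $X\in P$. Then $[P]$ contains an idempotent $e$ whose coefficients are all strictly positive.*

*Proof.* Let $g$ be the sum of the basis elements. The operator $z\mapsto gzg$ has a strictly positive matrix. Let $\mu>0$ be its Perron–Frobenius eigenvalue. Then $e'=\lim_n\mu^{-n}g^{2n+1}$ exists, is strictly positive, and spans the $\mu$-eigenspace.

The vector $ge'$ lies in the same eigenspace, so $ge'=\lambda e'$ with $\lambda\ge0$. Since $e'$ commutes with $g$, we have $\lambda^2=\mu$. Hence $e'e'=\lambda e'$, and $e=e'/\lambda$ is as required. ∎

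**Lemma 3.3.** *If $\mathcal J$ is finite and some $G\in\mathcal J$ has a left adjoint, then $\mathcal J$ is regular.*

*Proof.* Put $P=\langle\mathcal J\rangle$. The two-sided ideal $\langle PP\rangle$ contains $G(G^\vee G)\ne0$, so it equals $P$. For $X\in\mathcal J$ we get
$$\langle PXP\rangle=\langle P\mathscr CX\mathscr CP\rangle=\langle PPP\rangle=P.$$

Let $E$ be the matrix of left multiplication by the idempotent of Lemma 3.2. Then $E_{ZW}>0$ exactly when $Z\in\langle PW\rangle$, and $E$ has no zero row or column. Its column sums $u$ and row sums $v$ are therefore strictly positive, and they satisfy $uE=u$ and $Ev=v$.

Fix $Y\in\mathcal J$ and put $K=\{Z\in\mathcal J:Z\ge_LY\}$. Then
$$\sum_{Z\in K}\sum_{W\in\mathcal J}u_ZE_{ZW}v_W=\sum_{Z\in K}u_Zv_Z=\sum_{W\in K}\sum_{Z\in\mathcal J}u_ZE_{ZW}v_W.$$
On the right, only terms with $Z\in K$ contribute. Hence $E_{ZW}=0$ whenever $Z\in K$ and $W\notin K$.

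Now let $X\in\mathcal J$ satisfy $X\le_LY$. Choose $W$ with $E_{XW}>0$. Then $E_{YW}>0$, so $W\in K$, and therefore $X\in K$. The argument for right cells is symmetric. ∎

In particular, for finite $\mathcal J$, a left cell is admissible as soon as its own elements have left adjoints.

## 4. Proof of Theorem B

Assume the hypotheses of Theorem B. A *finite abelian category* is one equivalent to the category of finite dimensional modules over a finite dimensional algebra.

A right module category over a finite tensor category $\mathcal T$ is understood to be finite abelian, with biexact action. It is *exact* if $Y\otimes Q$ is projective for every $Y$ and every projective $Q\in\mathcal T$. Morphisms between exact module categories are right exact module functors. We use the following facts from [EGNO].

* **(T1)** [Proposition 4.2.10] Consider a finite abelian monoidal category with bilinear biexact product and $\operatorname{End}(1)=k$. If all objects have duals on one fixed side, it is a finite tensor category.
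* **(T2)** [§7.10] Every indecomposable exact right $\mathcal T$-module category is equivalent to the category ${}_E\mathcal T$ of left modules over an algebra $E\in\mathcal T$.
* **(T3)** [§7.6] If $S,S'$ are simple objects of such a module category, then $S'$ is a subquotient of $S\otimes Z$ for some $Z\in\mathcal T$.

By Theorem A we may work with $\mathscr A$-modules. Let $\mathfrak S$ be the 2-category of Hom-finite simple $H$-generated $\mathscr A$-modules. Each $N\in\mathfrak S$ equals $\langle Hx\rangle$ for some $x$, so it is finitary.

Let $0\ne h\in H$. Regularity gives $L=\langle\mathscr Ch\rangle$. Since $h$ is a retract of $Bh$, we get $L=\langle Lh\rangle$. Therefore
$$\langle Hh\rangle=\langle RLh\rangle=\langle RL\rangle=H.\tag{4}$$
So Lemma 3.2 applies to $H$.

By (4), every proper ideal of the left module $H$ lies in the radical of the category $H$. Hence $H$ has a largest proper ideal $I$, and $I$ is nilpotent. By Theorem 2.2,
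$$N_0:=H/I=\operatorname{Res}\mathbf C_{\mathcal L}.$$

### 4.1. Abelianization

For a finitary $H$-generated module $N$, let $\overline N$ be the finite abelian category whose category of projective objects is $N$. Actions and module functors extend to these categories as right exact functors.

**Lemma 4.1.** *Let $N,N'$ be finitary and $H$-generated.*

1. *The category $\mathscr A$ acts on $\overline N$ by exact functors, and $B$ acts faithfully.*
2. *For a module functor $\Phi:N\to N'$, the right adjoint $\Psi$ of $\overline\Phi$ is an $\mathscr A$-module functor. The unit and counit are module transformations.*

*Proof.* (1) By Corollary 2.3, each $h\in H$ has the left adjoint $h^\vee$ on $N$, and hence on $\overline N$. So $h$ is left exact as well as right exact.

By Lemma 3.1, the morphism $\varepsilon X:BX\to X$ is epic for $X\in N$. It is then epic for every $X\in\overline N$. Thus the exact functor $B$ kills no nonzero object.

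(2) The adjoint exists because $\overline\Phi$ is a right exact functor between finite abelian categories. By Corollary 2.3, $\overline\Phi$ is an $\mathscr A^+$-module functor. Taking mates gives a lax module structure $\lambda_a:a\Psi\to\Psi a$, for $a\in\mathscr A^+$, compatible with the unit and counit [Ke].

For $h\in H$, the composite
$$\Psi h\xrightarrow{\eta_h}hh^\vee\Psi h\xrightarrow{\lambda_{h^\vee}}h\Psi h^\vee h\xrightarrow{\varepsilon_h}h\Psi$$
is inverse to $\lambda_h$. This follows from the triangle identities, because $\lambda_a$ is natural and multiplicative in $a$. By naturality, $\lambda_a$ is then invertible for all $a\in\mathscr A=\langle1,H\rangle$. ∎

**Lemma 4.2.** *If $N\in\mathfrak S$, then $hX$ is projective for all $h\in H$ and $X\in\overline N$.*

*Proof.* Put $Q=\langle HX\rangle\subseteq\overline N$. It has finitely many indecomposables, and $Q=\langle HQ\rangle$. Let $p:[Q]\to[N]$ be the linear map sending $Y$ to its projective cover $P(Y)$. Since $hP(Y)\to hY$ is epic, we have $h\,p(Y)\ge p(hY)$ coefficientwise.

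Take $e\in[H]$ from Lemma 3.2. The linear map
$$\Delta(z)=e\,p(z)-p(ez)$$
is nonnegative on the basis of $[Q]$. Let $v$ be $e$ applied to the sum of that basis. Then $v$ is strictly positive and $ev=v$. Therefore
$$e\Delta(v)=e\,p(v)-e\,p(v)=0.$$
By Lemma 4.1(1), $e$ kills no nonzero nonnegative vector of $[N]$. Hence $\Delta(v)=0$. Strict positivity of $e$ and $v$ now shows that $hP(Y)\to hY$ is a projective cover for all $h\in H$ and $Y\in Q$.

Let $\alpha:P_1\to P(Y)$ be a minimal projective presentation of $Y\in Q$. Then $\alpha$ and all $h\alpha$ are radical morphisms of $N$. So $\alpha$ generates a proper $\mathscr A$-stable ideal. Simplicity forces $\alpha=0$, and $Y$ is projective. ∎

**Lemma 4.3.** *Let $N,N'\in\mathfrak S$. Every $k$-linear module functor $\Phi:\overline N\to\overline{N'}$ is exact and sends $N$ into $N'$. If $\Phi\ne0$, then $\Phi$ is faithful.*

*Proof.* Let $\mathcal E$ be a short exact sequence in $\overline N$. The exact sequence $B\mathcal E$ splits by Lemma 4.2. Hence $B\Phi(\mathcal E)\cong\Phi(B\mathcal E)$ is exact. Since $B$ is exact and faithful, $\Phi(\mathcal E)$ is exact.

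The objects $\Phi(hx)\cong h\Phi(x)$ are projective, so $\Phi(N)\subseteq N'$.

Suppose $\Phi X=0$ with $X\neq0$. Then $\Phi$ kills the nonzero object $BX\in N$. By simplicity it kills $N$, and so $\Phi=0$. ∎

We can therefore identify $\operatorname{Hom}(N,N')$ with the category of all $k$-linear module functors $\overline N\to\overline{N'}$. This category is abelian, with kernels and cokernels computed objectwise. Composition is biexact. By Lemma 4.1(2), every 1-morphism of $\mathfrak S$ has a right adjoint in $\mathfrak S$.

### 4.2. The tensor category

Put $\Gamma(N)=\operatorname{Hom}(N_0,N)$. Under Theorem A we have $\mathcal T\simeq\Gamma(N_0)$.

**Proposition 4.4.** *For $N\in\mathfrak S$, the category $\Gamma(N)$ is equivalent to the full subcategory*
$$\overline N^{\,I}=\{X\in\overline N: fX=0\text{ for all }f\in I\}.$$
*This is a finite abelian category with the same simple objects as $\overline N$.*

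*Proof.* Put $d=B\varepsilon-\varepsilon B:BB\to B$. For $h\in H$, the sequence
$$hBB\xrightarrow{hd}hB\xrightarrow{h\varepsilon}h\to0\tag{5}$$
comes from a split coequalizer. Indeed, $h\varepsilon$ has a section $s$ by Lemma 3.1, and
$$h\varepsilon B\circ sB=\mathrm{id},\qquad hB\varepsilon\circ sB=s\circ h\varepsilon.$$
So every additive functor sends (5) to a cokernel sequence.

We claim that $X\mapsto(h\mapsto hX)$ is an equivalence from $\overline N$ to the category of module functors $H\to\overline N$, with quasi-inverse $\Phi\mapsto\operatorname{coker}\Phi(d)$.

In one direction, (5) gives isomorphisms
$$h\operatorname{coker}\Phi(d)\cong\operatorname{coker}\Phi(hd)\cong\Phi(h).$$
They are natural in $h$ and $\Phi$, and compatible with the action. In the other direction, the sequence $BBX\to BX\to X\to0$ becomes exact after applying $B$, by (5) with $h=B$. It is therefore exact. This proves the claim.

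By Lemma 4.2, all these functors take values in $N$. The functor attached to $X$ factors through $H/I$ exactly when $X\in\overline N^{\,I}$. Hence $\Gamma(N)\simeq\overline N^{\,I}$.

Since the action is exact, $\overline N^{\,I}$ is closed under subquotients and finite sums. If $\overline N$ is the module category of a finite dimensional algebra, then $\overline N^{\,I}$ is therefore the module category of a quotient algebra. It remains to show that it contains every simple object $S$ of $\overline N$.

Suppose that $f:h\to t$ lies in $I$ and $fS\ne0$. Put
$$K=t^\vee h\in H,\qquad\varphi=\varepsilon_t\circ t^\vee f:K\to1.$$
Since $f=t\varphi\circ\eta_th$, the morphism $\varphi S:KS\to S$ is nonzero, hence epic. By exactness of $K$, each composite
$$\varphi_n=\varphi\circ K\varphi\circ\dots\circ K^n\varphi:K^{n+1}\to1$$
induces an epimorphism $K^{n+1}S\to S$.

For $m\geq1$, the 1-morphism $K^mt^\vee$ lies in $\mathscr A^+$. Corollary 2.3 gives
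$$K^m\varphi=K^m\varepsilon_t\circ(K^mt^\vee)f\in I.$$
As $I$ is nilpotent, $\varphi_n=0$ for large $n$. This contradicts $S\neq0$. ∎

The simple objects of $\overline N$ correspond to the indecomposable objects of $N$. This proves part 3 of Theorem B. It also shows that $\Gamma(N)\ne0$.

**Proposition 4.5.** *The category $\mathcal T$ is a finite tensor category, with simple objects indexed by $\mathcal H$.*

*Proof.* By Proposition 4.4, $\mathcal T$ is finite abelian, and its simple objects correspond to the indecomposables of $H/I$. These are indexed by $\mathcal H$, since $I$ lies in the radical. Composition is biexact, and every object has a right adjoint.

Suppose the unit had a nonzero proper subobject $\Phi$. Both $\Phi$ and $1/\Phi$ would be faithful by Lemma 4.3. For a simple $S\in\overline{N_0}$, the subobject $\Phi S\subseteq S$ would then be nonzero and proper, which is impossible.

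So the unit is simple and $\operatorname{End}(1)=k$. Now apply (T1). ∎

This proves part 1.

### 4.3. The biequivalence

Precomposition makes $\Gamma(N)$ a right $\mathcal T$-module category. We prove part 2 in three steps.

**Step 1: $\Gamma(N)$ is exact and indecomposable.** Let $V\in\Gamma(N)$ have right adjoint $U$. For $Z\in\mathcal T$ and $W\in\Gamma(N)$ we have
$$\operatorname{Hom}_{\Gamma(N)}(VZ,W)\cong\operatorname{Hom}_{\mathcal T}(Z,UW).$$
If $Z$ is projective, the right side is exact in $W$, so $VZ$ is projective.

If $V$ and $W$ are nonzero, then $UW\ne0$ by Lemma 4.3. Taking $Z=UW$ gives a nonzero morphism $VZ\to W$. Hence $\Gamma(N)$ is indecomposable.

**Step 2: $\Gamma$ is an equivalence on morphism categories.** Let $N,N'\in\mathfrak S$. Choose $0\ne V\in\Gamma(N)$ with right adjoint $U$, and consider the algebra $E=UV$ in $\mathcal T$.

The functor $U$ is exact and faithful. By Beck's theorem, it identifies $\overline N$ with the category $\overline{N_0}^{\,E}$ of modules over the monad $E$. By Lemma 4.1(2), this identification respects the $\mathscr A$-actions. Consequently $\Gamma(N)\simeq{}_E\mathcal T$, with $V$ corresponding to $E$.

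Let $\Gamma(N')_E$ be the category of right $E$-modules in $\Gamma(N')$. Consider the functors
$$\operatorname{Hom}(N,N')\xrightarrow{\ \Gamma\ }\operatorname{Fun}_{\mathcal T}\big(\Gamma(N),\Gamma(N')\big)\xrightarrow{\text{ evaluate at }V\ }\Gamma(N')_E.$$
The second functor is an equivalence, with quasi-inverse $Y\mapsto Y\otimes_E-$. This holds because every left $E$-module is the coequalizer of its canonical free presentation.

The composite $\Phi\mapsto\Phi V$ is an equivalence for the same reason. Its quasi-inverse sends $Y$ to the functor
$$\overline{N_0}^{\,E}\to\overline{N'},\qquad X\mapsto\operatorname{coeq}(YEX\rightrightarrows YX).$$
This is an $\mathscr A$-module functor, since the action is exact and both arrows are module transformations. On a free module $EX$ it gives $YX$. For $Y=\Phi V$ it recovers $\Phi$, since $\Phi$ is exact.

Hence the first functor is an equivalence.

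**Step 3: $\Gamma$ is essentially surjective.** By (T2), it suffices to consider an indecomposable exact module category ${}_E\mathcal T$, for an algebra $E\in\mathcal T$.

Let $\mathcal B=\overline{N_0}^{\,E}$. It is abelian, with an exact $\mathscr A$-action. The free modules $Ex$, for $x\in N_0$, are projective, and every object is a quotient of one of them. So $\mathcal B=\overline{N_E}$, where $N_E=\langle EN_0\rangle$ is a nonzero finitary $H$-generated module.

A module functor $\overline{N_0}\to\mathcal B$ is the same as an object of $\mathcal T$ with a left $E$-action. The category of such functors is therefore ${}_E\mathcal T$.

Choose a maximal proper ideal of $N_E$, and let $\pi:N_E\to N$ be the quotient. Then $N\in\mathfrak S$. The right adjoint $\iota:\overline N\to\mathcal B$ of $\overline\pi$ is restriction of scalars along a surjection of algebras. It is exact and fully faithful, and its image is closed under subquotients and finite sums. By Lemma 4.1(2), it is a module functor.

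Thus $W\mapsto\iota W$ identifies the $\mathcal T$-module category $\Gamma(N)$ with the full subcategory $\mathcal S\subseteq{}_E\mathcal T$ of functors that take values in the image of $\iota$. This subcategory is nonzero, $\mathcal T$-stable, and closed under subquotients and finite sums.

By (T3), $\mathcal S$ contains every simple object $S$ of ${}_E\mathcal T$. Let $Q\to1$ be a projective cover in $\mathcal T$. Then $SQ\in\mathcal S$ is projective and surjects onto $S$. So $\mathcal S$ contains all projective objects, and hence all objects.

Therefore $\Gamma(N)\simeq{}_E\mathcal T$. This completes the proof of Theorem B. ∎

**Remark 4.6.** We have $\langle RM\rangle=\langle RLM\rangle=\langle HM\rangle$, so in the fiat case $\operatorname{Res}$ induces the map $\Theta$ of [MMMZ].

In [MMMTZ1], $\mathscr A$ is further divided by the largest two-sided ideal $\mathfrak a$ containing no identity of a nonzero object of $H$. This does not change $\mathfrak S$. Indeed, $\mathfrak a\cap H\subseteq I$, so $\mathfrak a$ acts as zero on $N_0$. Every $N\in\mathfrak S$ admits a faithful module functor to $N_0$, so $\mathfrak a$ also acts as zero on $N$.

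## 5. Consequences and examples

Throughout this section, $k$ is an algebraically closed field.

**Proof of Corollary C.** All left cells of $\mathcal J$ are admissible, and $\mathcal L\mapsto\mathcal L^\vee$ is a bijection from its left cells to its right cells. Put
$$\mathcal T_{\mathcal J}=\bigoplus_{\mathcal L,\mathcal L'\subseteq\mathcal J}\operatorname{Hom}(\mathbf C_{\mathcal L},\mathbf C_{\mathcal L'}).$$
Fix a left cell $\mathcal L_0$, with tensor category $\mathcal T$. Theorem B identifies $\mathcal T_{\mathcal J}$ with $\operatorname{Fun}_{\mathcal T}(\mathcal P,\mathcal P)$, where
$$\mathcal P=\bigoplus_{\mathcal L}\operatorname{Hom}(\mathbf C_{\mathcal L_0},\mathbf C_{\mathcal L})$$
is a nonzero exact module category.

For any such $\mathcal P$, the category $\operatorname{Fun}_{\mathcal T}(\mathcal P,\mathcal P)$ is finite multitensor, and $\operatorname{Fun}_{\mathcal T}(\mathcal P,-)$ is a biequivalence between the 2-categories of exact module categories [EGNO, §7.12, Theorem 7.12.16]. So the required biequivalence is
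$$M\longmapsto\bigoplus_{\mathcal L}\operatorname{Hom}(\mathbf C_{\mathcal L},M).$$

By Theorem B(3), it remains to show that each indecomposable $m\in M$ lies in $\langle\mathcal RM\rangle$ for exactly one right cell $\mathcal R\subseteq\mathcal J$. Existence follows from $M=\langle\mathcal JM\rangle$.

For uniqueness, take a nonzero module functor $\Phi:M\to\mathbf C_{\mathcal L_0}$, for example the right adjoint of a nonzero functor in the other direction. It is faithful because $M$ is simple. If $m\in\langle\mathcal RM\rangle$, then all indecomposable summands of $\Phi m\ne0$ lie in $\mathcal R\cap\mathcal L_0$. This determines $\mathcal R$.

Taking $M=\mathbf C_{\mathcal L'}$ shows that the simple objects of $\operatorname{Hom}(\mathbf C_{\mathcal L},\mathbf C_{\mathcal L'})$ are indexed by $\mathcal L^\vee\cap\mathcal L'$. These sets partition $\mathcal J$. ∎

**Proposition 5.1.** *Every finite tensor category occurs as $\mathcal T$ for a cell of a quasi-fiab bicategory.*

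*Proof.* Let $\mathcal D$ be a finite tensor category. Its projective objects form a tensor ideal that is closed under duals, and they coincide with its injective objects [EO]. So $\mathscr C=\langle1,\operatorname{Proj}\mathcal D\rangle$ is quasi-fiab.

For nonzero projectives $P$ and $Q$, evaluation gives a split epimorphism $Q\otimes P^\vee\otimes P\to Q$, and similarly on the other side. Hence the indecomposable projectives form one left cell and one right cell, and $H=\operatorname{Proj}\mathcal D$.

If $f\ne0$ is a morphism of $H$, then the image of $P\otimes f$ is nonzero, projective and injective. The ideal generated by $f$ thus contains the identity of a nonzero object. So $I=0$.

By Proposition 4.4, the functor $X\mapsto-\otimes X$ is an equivalence $\mathcal D\to\mathcal T$. It reverses tensor products. Starting from $\mathcal D$ with the reversed product proves the claim. ∎

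So classifying simple transitive modules over quasi-fiab bicategories is *equivalent* to classifying indecomposable exact module categories over finite tensor categories.

**Corollary 5.2.** *In Theorem B, suppose that $|\mathcal H|=1$ and $\operatorname{char}k=0$. Then $\mathbf C_{\mathcal L}$ is, up to equivalence, the only Hom-finite simple module with apex $\mathcal J$.*

*Proof.* In characteristic zero, a finite tensor category satisfies $\operatorname{Ext}^1(1,1)=0$ [EGNO, Theorem 4.4.1]. Since $\mathcal T$ has only one simple object, $\mathcal T\simeq\operatorname{Vec}$. ∎

This extends the classification for strongly regular cells [MM, Theorem 18] to bicategories that need not be fiat or finitary.

The restriction on the characteristic is necessary, even in the fiat case. In characteristic $p$, take $\mathcal D=\operatorname{Rep}(\mathbb Z/p)$ in Proposition 5.1. Then $\mathscr C$ is fiat and both of its cells are singletons. However, $\mathcal D$ and $\operatorname{Vec}$ are inequivalent indecomposable exact module categories over $\mathcal T\simeq\mathcal D$.

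**Example 5.3.** Let $\Lambda$ be any nonzero finite dimensional algebra. Let $\mathscr C$ be the monoidal category of all finite dimensional $\Lambda$-bimodules. In general it is neither rigid nor finitary.

Its greatest cell $\mathcal J$ consists of the bimodules $X\otimes_kY$, with $X$ an indecomposable left module and $Y$ an indecomposable right module. This cell is regular: left cells fix $Y$, and right cells fix $X$.

For a primitive idempotent $f$, the left cell $\mathcal L=\{X\otimes_kf\Lambda\}$ is admissible, since $(X\otimes_kf\Lambda)^\vee\cong\Lambda f\otimes_kX^*$. Its H-cell is $\{\Lambda f\otimes_kf\Lambda\}$.

The module $\Lambda\text{-mod}$ is simple. Indeed, the action of $\Lambda\otimes_k\Lambda$ turns any nonzero morphism into the direct sum of a nonzero isomorphism and a zero map. Acting on the simple top of $\Lambda f$ gives a full, essentially surjective module functor $L\to\Lambda\text{-mod}$. Hence $\mathbf C_{\mathcal L}\simeq\Lambda\text{-mod}$.

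It follows that $\overline{N_0}\simeq f\Lambda f\text{-mod}$, and that $I$ contains $\mathrm{id}\otimes r$ for every $r\in\operatorname{rad}(f\Lambda f)$. By Proposition 4.4, $\mathcal T$ consists of the semisimple $f\Lambda f$-modules, so $\mathcal T\simeq\operatorname{Vec}$. Thus, in every characteristic, $\Lambda\text{-mod}$ is the only Hom-finite simple module with apex $\mathcal J$.

**Remark 5.4.** Admissibility cannot be weakened to the existence of a single adjoint pair in $\mathcal J$. The left cell bicategories of star algebras have a cell containing a self-adjoint 1-morphism whose H-cell is a singleton. Nevertheless, in general they have non-cell simple transitive modules with that apex [St1].
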